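\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

\title[The PBW filtration: gaps and saturation]{The PBW filtration of a weight space:\\ gaps and saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in an irreducible finite dimensional module for any complex simple Lie algebra, the PBW degrees of a given weight form an interval. In types ${\tt A}$ and ${\tt C}$ we determine this interval and deduce a saturation theorem for the graded character, valid in any characteristic. The analogous statements for fusion products are false.
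\end{abstract}
\maketitle

\section*{Introduction}
The PBW filtration attaches to an irreducible module $V(\lambda)$ a graded module $V^a(\lambda)$, which is the starting point for Feigin's degenerate flag varieties \cite{F}. A basic question about its character is in which degrees a given weight occurs. The degrees of extremal weights were studied in \cite{CF}, and the top degree of the whole module in \cite{BBDF}. In types ${\tt A}$ and ${\tt C}$ there are monomial bases \cite{FFL1,FFL2}, and Cerulli Irelli, Lanini and Littelmann identified $V^a(\lambda)$ with a Demazure module for a larger group \cite{CLL}. Our first result concerns all weights in all types, and needs no such model.

Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex simple Lie algebra, with Borel subalgebra $\bb=\h\oplus\n^+$ and root lattice $Q$. For a dominant weight $\lambda$, fix a highest weight vector $v_\lambda\in V(\lambda)$ and set
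$$
F_dV(\lambda)=U(\n^-)_{\le d}\,v_\lambda=U(\g)_{\le d}\,v_\lambda,\qquad
V^a(\lambda)=\bigoplus_{d\ge0}F_dV(\lambda)/F_{d-1}V(\lambda).
$$
We write $V^a(\lambda)_{\kappa,d}$ for the component of weight $\kappa$ and degree $d$.

\begin{thmA}
Let $\g$ be of any type and let $\kappa$ be a weight of $V(\lambda)$. The integers $d$ with $V^a(\lambda)_{\kappa,d}\ne0$ form an interval. If $\kappa$ is dominant, the smallest of them is the least number of positive roots with sum $\lambda-\kappa$.
\end{thmA}

The proof also applies to orders of vanishing along any Schubert variety (Corollary~\ref{schubert}). It rests on the fact that a weight space is irreducible under products of at most three root vectors, of which only one is a lowering operator.

Now let $\g=\mathfrak{sl}_n$, or $\g=\mathfrak{sp}_{n}$ with $n=2m$. Let $\epsilon_1,\dots,\epsilon_n$ be the weights of $\CC^n$ in decreasing order, so that $\epsilon_{n+1-j}=-\epsilon_j$ in the symplectic case. For a subset $J\subseteq\{1,\dots,n\}$ with $i$ elements put
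$$
\wt J=\sum_{j\in J}\epsilon_j,\qquad \deg J=\#\{j\in J\mid j>i\}.
$$
Let $\Delta_i\subset\h_\RR^*\oplus\RR$ be the convex hull of the points $(\wt J,\deg J)$ with $\#J=i$.

\begin{thmB}
Let $\g$ be of type ${\tt A}$ or ${\tt C}$, let $\lambda=\sum a_i\omega_i$ be dominant, and let $\kappa\in\lambda+Q$ and $d\in\ZZ$. The following are equivalent:
\begin{itemize}
\item[{\it i)}] $V^a(\lambda)_{\kappa,d}\ne0$;
\item[{\it ii)}] $V^a(N\lambda)_{N\kappa,Nd}\ne0$ for some $N\ge1$;
\item[{\it iii)}] $(\kappa,d)$ lies in the Minkowski sum $\sum a_i\Delta_i$.
\end{itemize}
The same holds for the PBW graded Weyl modules over an algebraically closed field of any characteristic.
\end{thmB}

For $y\in\h_\RR$, consider the $n$ numbers
$$
\epsilon_1(y),\ \dots,\ \epsilon_i(y),\ \epsilon_{i+1}(y)+1,\ \dots,\ \epsilon_n(y)+1.
$$
Let $h_i^-(y)$ be the sum of the $i$ smallest and $h_i^+(y)$ the sum of the $i$ largest.

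\begin{corollary*}
In types ${\tt A}$ and ${\tt C}$, a weight $\kappa$ of $V(\lambda)$ occurs in degree $d\in\ZZ$ if and only if
$$
\max_y\Big(\sum_i a_ih_i^-(y)-\kappa(y)\Big)\ \le\ d\ \le\ \min_y\Big(\sum_i a_ih_i^+(y)-\kappa(y)\Big).
$$
\end{corollary*}

The closest earlier results are the saturation theorems for Demazure characters \cite{FMS,BJK}. By \cite{CLL} they apply to the character of $V^a(\lambda)$ for the torus of the larger group. The PBW graded character is a specialization of that character, and saturation need not survive specialization. In type ${\tt A}$ this difficulty is mild: Theorem B reduces to a transportation problem, and Theorem A can also be derived from Ryser's interchange theorem \cite{R}. In type ${\tt C}$ the relevant polytopes need not be integral, and we use a rounding argument.

These results are partial in two respects. Outside types ${\tt A}$ and ${\tt C}$ we do not determine the upper end of the interval, and we do not prove saturation. Moreover, Theorem B does not extend to a graded version of the Knutson--Tao theorem \cite{KT}: in Section~\ref{fusion} we give a fusion product for $\mathfrak{sl}_4$ for which both theorems fail.

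\section{Some special operators on a weight space}\label{operators}
Fix a root vector $x_\gamma\in\g$ for every root $\gamma$, and a Weyl group invariant scalar product $(\,,)$ on $\h^*_\RR$. Let $V=V(\lambda)$ and let $\kappa$ be a weight of $V$. We call a product $x_{\gamma_1}\cdots x_{\gamma_k}$ a \emph{closed word} of length $k$ if $\gamma_1+\dots+\gamma_k=0$. Closed words act on $V_\kappa$.

\begin{defn}
Let $\mathcal A\subseteq\End V_\kappa$ be the unital subalgebra generated by the closed words of length two or three in which exactly one root is negative.
\end{defn}

The algebra generated by the words of length two was studied by Millson and Toledano Laredo \cite{MTL}. It can act reducibly, for instance because it commutes with the Chevalley involution on the zero weight space of a self-dual module.

\begin{thm}\label{irreducible}
We have $\mathcal A=\End V_\kappa$.
\end{thm}

Let $E_k\subseteq\End V_\kappa$ be the image of the weight zero part of $U(\g)_{\le k}$. Since $\h$ acts on $V_\kappa$ by scalars, the PBW theorem shows that $E_k$ is spanned by the closed words of length at most $k$. Reordering a closed word of length $k$ changes it by an element of $E_{k-1}$. In particular $E_2\subseteq\mathcal A$. By Burnside's theorem $U(\g)$ maps onto $\End V$, so the union of the $E_k$ is $\End V_\kappa$. The theorem therefore follows from the next two lemmas.

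\begin{lem}
We have $E_3\subseteq\mathcal A$.
\end{lem}
\begin{proof}
Up to order, a closed word of length three is one of
$$
t^+_{\alpha,\beta}=x_{-\alpha-\beta}\,x_\alpha x_\beta,\qquad
t^-_{\alpha,\beta}=x_{-\alpha}x_{-\beta}\,x_{\alpha+\beta},
$$
where $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots. We define its height to be the height of $\alpha+\beta$, and argue by induction on the height. The words $t^+_{\alpha,\beta}$ lie in $\mathcal A$ by definition.

The commutator $[x_{-\alpha}x_\alpha,\,x_{-\beta}x_\beta]$ lies in $\mathcal A$. Modulo $E_2$ it equals
$$
x_{-\alpha}x_{-\beta}[x_\alpha,x_\beta]
+x_{\alpha}x_{\beta}[x_{-\alpha},x_{-\beta}]
+x_{-\alpha}x_{\beta}[x_\alpha,x_{-\beta}]
+x_{\alpha}x_{-\beta}[x_{-\alpha},x_\beta].
$$
The first term is a nonzero multiple of $t^-_{\alpha,\beta}$. The second is a multiple of $t^+_{\alpha,\beta}$ modulo $E_2$. Since $\alpha\ne\beta$, the last two terms vanish unless $\alpha-\beta$ is a root. In that case they are multiples of closed words whose height is that of $\alpha$ or of $\beta$, and these lie in $\mathcal A$ by induction. Hence $t^-_{\alpha,\beta}\in\mathcal A$.
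\end{proof}

\begin{lem}
If $k\ge4$ and $E_{k-1}\subseteq\mathcal A$, then $E_k\subseteq\mathcal A$.
\end{lem}
\begin{proof}
Consider a closed word with roots $\gamma_1,\dots,\gamma_k$. We are free to reorder it. As the roots sum to zero, we may assume that $(\gamma_1,\gamma_2)<0$. Then $\sigma=\gamma_1+\gamma_2$ is zero or a root. If $\sigma=0$, the word is a product of two shorter closed words and we are done.

Otherwise choose $\tau\in\{\sigma,-\sigma\}$ with $(\kappa,\tau)\ge0$. One of the words $x_{\gamma_1}x_{\gamma_2}$ and $x_{\gamma_3}\cdots x_{\gamma_k}$ has weight $\tau$. Call it $b$, and call the other one $a$. Both have length at most $k-2$, and it suffices to show that $ab\in\mathcal A$.

We have $\langle\kappa+\tau,\tau^\vee\rangle>0$. By the representation theory of $\mathfrak{sl}_2$, the operator $x_\tau x_{-\tau}$ is invertible on $V_{\kappa+\tau}$. Its inverse is $P(x_\tau x_{-\tau})$ for some polynomial $P$. Thus $x_\tau P(x_{-\tau}x_\tau)x_{-\tau}$ is the identity on $V_{\kappa+\tau}$, and on $V_\kappa$ we get
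$$
ab=(a\,x_\tau)\cdot P(x_{-\tau}x_\tau)\cdot(x_{-\tau}\,b).
$$
The outer factors are closed words of length at most $k-1$, so all three factors lie in $\mathcal A$.
\end{proof}

\section{Filtrations without gaps}
\begin{thm}\label{nogaps}
Let $(F_d)_{d\in\ZZ}$ be an increasing filtration of $V=V(\lambda)$ such that $\bb F_d\subseteq F_d$ and $\g F_d\subseteq F_{d+1}$ for all $d$. For every weight $\kappa$, the integers $d$ with $(F_d/F_{d-1})_\kappa\neq0$ form an interval.
\end{thm}
\begin{proof}
Put $Z_d=F_d\cap V_\kappa$. A generator of $\mathcal A$ has exactly one factor outside $\bb$, so it maps $Z_{d-1}$ into $Z_d$. If $Z_{d-1}=Z_d$, this subspace is therefore stable under $\mathcal A$. By Theorem~\ref{irreducible} it is $0$ or $V_\kappa$. In the first case $\kappa$ occurs in no degree below $d$, and in the second case in no degree above $d$.
\end{proof}

\subsection{Proof of Theorem A}
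The PBW filtration satisfies the hypotheses of Theorem~\ref{nogaps}, which gives the first assertion.

Let $\kappa$ be dominant and write $\lambda-\kappa=\beta_1+\dots+\beta_d$, with positive roots $\beta_l$ and $d$ minimal. Clearly $F_{d-1}V(\lambda)$ has no vector of weight $\kappa$ other than zero. By minimality no sum $\beta_k+\beta_l$ is a root, so $(\beta_k,\beta_l)\ge0$ for all $k,l$. The weight $\kappa_l=\kappa+\beta_1+\dots+\beta_l$ thus satisfies $(\kappa_l,\beta_l)>0$, and $x_{-\beta_l}$ is injective on $V_{\kappa_l}$. Hence $x_{-\beta_1}\cdots x_{-\beta_d}v_\lambda$ is a nonzero vector of weight $\kappa$ in $F_dV(\lambda)$.
\qed

\subsection{\,}
Let $G$ be the simply connected group with Lie algebra $\g$, and let $T\subset B$ be the subgroups with Lie algebras $\h\subset\bb$.

\begin{cor}\label{schubert}
Let $X\subsetneq G/B$ be a Schubert variety and let $\mathcal L$ be a line bundle on $G/B$. The orders of vanishing at the generic point of $X$ of the nonzero sections of $\mathcal L$ with a given $T$-weight form an interval.
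\end{cor}
\begin{proof}
We may assume that $\mathcal L$ has nonzero sections, so that $V=H^0(G/B,\mathcal L)^*$ is irreducible. Let $F_d\subseteq V$ be the annihilator of the sections of order greater than $d$. The group $B$ preserves the order. The elements of $\g$ act by first order differential operators, so they lower it by at most one. Hence Theorem~\ref{nogaps} applies.
\end{proof}

\section{The fundamental representations and fillings}
From now on $\g$ is $\mathfrak{sl}_n$, or $\mathfrak{sp}_n$ with $n=2m$. The symplectic form is antidiagonal, and $\n^-$ consists of the strictly lower triangular matrices in $\g$. Write $\lambda=\omega_{i_1}+\dots+\omega_{i_s}$. We use the following known results.
\begin{itemize}
\item[(a)] The natural map $V^a(\lambda)\to V^a(\omega_{i_1})\otimes\dots\otimes V^a(\omega_{i_s})$, which preserves weights and degrees, is injective \cite{FFL1,FFL2,CLL}.
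\item[(b)] In the symplectic case, $V^a(\omega_i)$ is isomorphic to the $S^\bullet(\n^-)$-submodule of $\Lambda^{2i}\CC^{2n}$ generated by $e_1\wedge\dots\wedge e_i\wedge e_{n+1}\wedge\dots\wedge e_{n+i}$. Here $X\in\n^-$ acts by the block matrix $\left(\begin{smallmatrix}0&X'\\0&0\end{smallmatrix}\right)$, where $X'$ is obtained from $X$ by changing the signs of certain entries \cite[Sections 1, 6 and 7]{CLL}.
\item[(c)] The graded character of the PBW graded Weyl module, defined using divided powers, does not depend on the characteristic \cite{FFL3,CLL}.
\end{itemize}
By (c) it is enough to prove Theorem B over $\CC$.

\begin{defn}
A filling of $\lambda$ is a tuple $(J_1,\dots,J_s)$ of subsets of $\{1,\dots,n\}$ with $\#J_c=i_c$. Its weight is $\sum_c\wt J_c$ and its degree is $\sum_c\deg J_c$.
\end{defn}

\begin{prop}\label{fillings}
We have $V^a(\lambda)_{\kappa,d}\ne0$ if and only if $\lambda$ has a filling of weight $\kappa$ and degree $d$.
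\end{prop}
\begin{proof}
For the ``only if'' part we may assume $\lambda=\omega_i$, by (a). In type ${\tt A}$, the basis vector of $\Lambda^i\CC^n$ indexed by $J$ spans its weight space and has PBW degree $\deg J$. In type ${\tt C}$, the module in (b) is contained in
$$
e_1\wedge\dots\wedge e_i\wedge\Lambda^i\langle e_{i+1},\dots,e_{n+i}\rangle .
$$
Label the standard basis of this space by the subsets $J$, letting $j\le i$ stand for $e_{n+j}$ and $j>i$ for $e_j$. The generator has label $\{1,\dots,i\}$. For $\alpha>0$, the operator $x_{-\alpha}$ lowers $\wt J$ by $\alpha$ and raises $\deg J$ by one. This proves the claim.

For the converse, attach to $\varphi\in V(\lambda)^*$ the polynomial
$$
P_\varphi(X)=\varphi(\exp(X)v_\lambda),\qquad X\in\n^-.
$$
The space $U(\n^-)_{\le d-1}$ is spanned by the powers $X^l$ with $l<d$. So $\varphi$ kills $F_{d-1}V(\lambda)$ exactly when $P_\varphi$ vanishes to order at least $d$ at the origin. Hence it suffices to find a functional supported on $V(\lambda)_\kappa$ whose polynomial has order exactly $d$.

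Embed $V(\lambda)$ in $\bigotimes_c\Lambda^{i_c}\CC^n$, and let $\varphi$ be the restriction of the tensor product of the Pl\"ucker coordinates indexed by $J_1,\dots,J_s$. Then $P_\varphi$ is a product of minors of $\exp X$. We only have to check that the minor with rows $J$ and columns $I=\{1,\dots,i\}$ has order $\deg J$. It has no terms of smaller degree. Its term of degree $\deg J$ is, up to sign, the minor of $X$ with rows $J\setminus I$ and columns $I\setminus J$.

In type ${\tt A}$ this is a minor of a generic matrix. In type ${\tt C}$, the block of $X$ with rows $i+1,\dots,n$ and columns $I$ consists of generic rows together with the rows of a generic symmetric $i\times i$ matrix, in reverse order. Every minor of a generic symmetric matrix is nonzero: for row set $R$ and column set $C$, specialize to the permutation matrix of an involution exchanging $R\setminus C$ with $C\setminus R$ and fixing all other indices. Our minor is therefore nonzero, by Laplace expansion along the generic rows.
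\end{proof}

\section{Saturation -- the $\mathfrak{sl}_n$-case}
\subsection{\,}\label{strategy}
We first reduce Theorem B, in both types, to a statement about a polytope. The implication from {\it i)} to {\it ii)} is trivial. The implication from {\it ii)} to {\it iii)} follows from Proposition~\ref{fillings} on dividing by $N$.

Assume {\it iii)}. Let $\Pi$ be the polytope of real $n\times s$ matrices $x=(x_{jc})$ such that
$$
0\le x_{jc}\le1,\qquad \sum_jx_{jc}=i_c,\qquad \sum_{j,c}x_{jc}\,\epsilon_j=\kappa,
$$
and put $\deg x=\sum_c\sum_{j>i_c}x_{jc}$. The integral points of $\Pi$ are the fillings of weight $\kappa$. By assumption $\Pi$ contains a real point of degree $d$. So $d_-\le d\le d_+$, where $d_-$ and $d_+$ are the minimum and the maximum of $\deg$ on $\Pi$.

\begin{prop}\label{rounding}
Suppose that $\kappa\in\lambda+Q$ and $\Pi\ne\emptyset$. Then $\Pi$ has integral points $x'$ and $x''$ with $\deg x'\le d_-+\frac12$ and $\deg x''\ge d_+-\frac12$.
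\end{prop}

Granting this, we have $\deg x'\le d\le\deg x''$, because all three numbers are integers. By Proposition~\ref{fillings}, the weight $\kappa$ occurs in the degrees $\deg x'$ and $\deg x''$. By Theorem A it occurs in degree $d$, which proves Theorem B.

The corollary in the introduction follows by linear programming duality. Indeed, $h_i^-(y)$ and $h_i^+(y)$ are the minimum and the maximum on $\Delta_i$ of the function $(\mu,t)\mapsto\mu(y)+t$. So the two bounds in the corollary are $d_-$ and $d_+$.

\subsection{Proof of Proposition~\ref{rounding} for $\mathfrak{sl}_n$}
The weight $\kappa$ and the total $\sum_ci_c$ determine the row sums of $x$. They are integers because $\kappa\in\lambda+Q$. The constraint matrix is the incidence matrix of a bipartite graph, which is totally unimodular \cite[Chapter 19]{S}. Hence all vertices of $\Pi$ are integral, and $d_-$ and $d_+$ are attained at integral points.
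\qed

\section{Saturation -- the $\mathfrak{sp}_{2m}$-case}
\subsection{\,}
For $1\le j\le m$ write $p_{jc}=x_{jc}$ and $q_{jc}=x_{n+1-j,c}$, and let $\kappa=\sum_{j\le m}\kappa_j\epsilon_j$. The equations of $\Pi$ become
\begin{equation}\label{equations}
\sum_j(p_{jc}+q_{jc})=i_c\quad(1\le c\le s),\qquad
\sum_c(p_{jc}-q_{jc})=\kappa_j\quad(1\le j\le m).
\end{equation}
The condition $\kappa\in\lambda+Q$ says that the $\kappa_j$ are integers and that $\sum i_c+\sum\kappa_j$ is even.

Form a bipartite graph with a column node for each $c$ and a row node for each $j$. Join $c$ and $j$ by a $p$-edge and a $q$-edge. Thus nodes correspond to equations and edges to variables. This is a bidirected flow problem in the sense of \cite{EJ}. The description of its vertices in Lemma~\ref{cycles} is standard; the point special to the PBW degree is Lemma~\ref{potential}.

Fix a sign $\eta=\pm1$. Set $w_{jc}=\eta$ if $j\le i_c$ and $w_{jc}=0$ otherwise, and let
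$$
\ell(x)=\sum_{j,c}w_{jc}\,p_{jc}=\eta\Big(\sum_ci_c-\deg x\Big).
$$
Let $x$ be a vertex of $\Pi$ at which $\ell$ is maximal. We have to find an integral point of $\Pi$ at which the value of $\ell$ is at least $\ell(x)-\frac12$. Call an edge $e$ \emph{fractional} if $0<x_e<1$.

\begin{lem}\label{cycles}
The fractional edges form an even number of cycles with pairwise disjoint sets of nodes. Each of these cycles $Z$ has the following properties.
\begin{itemize}
\item[{\it i)}] It has an odd number of $p$-edges, and $x_e=\frac12$ for all $e\in Z$.
\item[{\it ii)}] Given a node $v$ of $Z$ and $\delta=\pm1$, one can round the values on $Z$ to $0$ or $1$ so that the left hand side of the equation at $v$ changes by $\delta$, and all other left hand sides are unchanged.
\end{itemize}
\end{lem}
\begin{proof}
The right hand sides in \eqref{equations} are integers, so no node meets exactly one fractional edge. Since $x$ is a vertex, the columns of the constraint matrix belonging to fractional edges are linearly independent. A connected component of the graph of fractional edges therefore has at most as many edges as nodes. It follows that it is a cycle $Z$, possibly of length two. Let $A_Z$ be the corresponding invertible square submatrix.

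Fix a node $v$ of $Z$. Give one edge at $v$ the value $\frac12$ and go around the cycle, choosing the next value so that the homogeneous equation holds at each node other than $v$. This defines a vector $z$ with entries $\pm\frac12$. The length of $Z$ is even, and each $q$-edge has exactly one negative coefficient. So the homogeneous equation holds at $v$ if and only if $Z$ has an even number of $q$-edges. As $A_Z$ is invertible, this number is odd, and so is the number of $p$-edges. Moreover $A_Zz$ is, up to sign, the unit vector at $v$.

Thus all entries of $A_Z^{-1}$ are $\pm\frac12$, which forces $x_e=\frac12$ on $Z$. Adding $z$ or $-z$ to $x$ gives {\it ii)}.

Finally, the sum of all the equations \eqref{equations} reads $2\sum p_{jc}=\sum i_c+\sum\kappa_j$, so $\sum p_{jc}$ is an integer. By {\it i)} the number of cycles is even.
\end{proof}

\subsection{\,}
By complementary slackness \cite[Chapter 7]{S}, there are real numbers $u_c$ and $y_j$ such that the reduced costs
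$$
r(p_{jc})=w_{jc}-u_c-y_j,\qquad r(q_{jc})=y_j-u_c
$$
vanish on all fractional edges. We call $u_c$ and $y_j$ the \emph{potentials} of the nodes. By \eqref{equations}, every $\tilde x\in\Pi$ satisfies
\begin{equation}\label{cost}
\ell(\tilde x)-\ell(x)=\sum_er(e)\,(\tilde x_e-x_e).
\end{equation}

\begin{lem}\label{potential}
Each cycle $Z$ of fractional edges contains a column node and a row node with the same potential $t_Z\in\{0,\eta/2\}$.
\end{lem}
\begin{proof}
The two ends of a $q$-edge of $Z$ have equal potentials. The potentials at the ends of a $p$-edge of $Z$ have sum $0$ or $\eta$.

Consider the graph on $\RR$ in which two distinct numbers are joined if their sum is $0$ or $\eta$. It is a union of two matchings, hence bipartite. If the ends of every $p$-edge of $Z$ had distinct potentials, then by Lemma~\ref{cycles} the potentials along $Z$ would give a closed walk of odd length in this graph. So some $p$-edge has the same potential $t_Z$ at both ends, and $2t_Z\in\{0,\eta\}$.
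\end{proof}

\subsection{Proof of Proposition~\ref{rounding} for $\mathfrak{sp}_{2m}$}
There is an even number of cycles, and $t_Z$ takes at most two values. We can therefore arrange the cycles in pairs $(Z,Z')$ such that $t_Z=t_{Z'}$ for all pairs except possibly one.

For each pair, choose a column node $c$ of $Z$ with potential $t_Z$ and a row node $j$ of $Z'$ with potential $t_{Z'}$. The $q$-edge between them joins different cycles, so it is not fractional. Replace $q_{jc}$ by $1-q_{jc}$. This changes the left hand sides of the equations at $c$ and $j$ by $\pm1$. Cancel these two changes by rounding $Z$ and $Z'$ as in Lemma~\ref{cycles}.

Doing this for all pairs produces an integral point $\tilde x\in\Pi$. The edges of the cycles do not contribute to \eqref{cost}. The edge chosen for $(Z,Z')$ contributes $\pm(t_{Z'}-t_Z)$. Hence $|\ell(\tilde x)-\ell(x)|\le\frac12$. Taking $\eta=1$ and $\eta=-1$ gives $x'$ and $x''$. This completes the proof of the proposition and of Theorem B.
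\qed

\section{Fusion products}\label{fusion}
The fusion product $V(\lambda)*V(\mu)$ of \cite{FL} is the graded module associated with the filtration of $V(\lambda)\otimes V(\mu)$ by the submodules $U(\g)\big(v_\lambda\otimes F_dV(\mu)\big)$. One might expect its graded multiplicities to behave like those of $V^a(\mu)$. Let $\rho$ be the sum of the fundamental weights.

\begin{prop}
Let $\g=\mathfrak{sl}_4$. The module $V(2\omega_2)$ occurs in $V(\rho)*V(\rho)$ in degrees $2$ and $4$, and not in degree $3$. The module $V(4\omega_2)$ occurs in $V(2\rho)*V(2\rho)$ in degree $6$.
\end{prop}
\begin{proof}
As in the proof of Proposition~\ref{fillings}, the degrees in which $V(\nu)$ occurs in $V(\lambda)*V(\mu)$ are the orders of vanishing at $X=0$ of the polynomial maps
$$
X\mapsto\Phi\big(v_\lambda\otimes\exp(X)v_\mu\big),\qquad
0\ne\Phi\in\operatorname{Hom}_{\g}(V(\lambda)\otimes V(\mu),V(\nu)).
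$$
Represent a complete flag in $\CC^4$ by a vector $p$, a decomposable bivector $l$ and a linear form $h$. For $\lambda=\mu=\rho$ and $\nu=2\omega_2$, the maps $\Phi$ correspond to the invariant functions of two flags $(p_1,l_1,h_1)$, $(p_2,l_2,h_2)$ and a decomposable bivector $l_3$ which are quadratic in $l_3$ and linear in each of the other six arguments. Two such functions are
\begin{align*}
f&=h_2(p_1)\cdot h_1(p_2)\cdot(l_1\wedge l_3)\cdot(l_2\wedge l_3),\\
g&=(l_1\wedge l_2)\cdot(p_1\wedge p_2\wedge l_3)\cdot(h_1\wedge h_2)(l_3).
\end{align*}
Let the first flag be the standard one, let the second be its image under $\exp X$, and let $l_3$ be general. The factors of $f$ then have orders $1,1,0,0$, and those of $g$ have orders $2,1,1$. So $f$ has order $2$ and $g$ has order $4$.

The multiplicity of $V(2\omega_2)$ in $V(\rho)\otimes V(\rho)=\End V(\rho)$ is at most the dimension of its zero weight space, which is $2$. Hence $f$ and $g$ form a basis, and no invariant of this multidegree has order $3$. The product $fg$ has twice this multidegree and has order $6$.
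\end{proof}

\end{document}
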